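# Exact product-state dynamics of frustrated multi-mode cavity QED above a sharp loss threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Multi-mode cavities realize spin glasses whose real-time dynamics has so far been accessible only through truncated expansions or in small systems. We show that over an explicit range of parameters this dynamics can be solved exactly at polynomial cost. The $N$ atomic clusters and $M=\eta N$ lossy modes are replaced by $N$ single-mode systems that exchange only classical homodyne signals. The replacement keeps the full photon retardation and holds for any coupling strength, spin size and evolution time. It gives a sign-free algorithm that reproduces the state of all spins within trace distance $\epsilon$, using $\tilde O(N^3t^2/\epsilon)$ operations per sample at fixed spin size. For random couplings it applies when $\eta>1$ and the ratio of cavity loss to cavity frequency satisfies $\kappa/\omega_c>2\sqrt\eta/(\eta-1)$. This threshold is sharp. Above it the clusters never become entangled, and below it the cavity entangles them at sufficiently weak coupling. We also give the necessary and sufficient condition for an arbitrary coupling matrix.

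## I. Introduction

Optical cavities with many degenerate modes have taken cavity QED beyond the physics of a single collective spin. Photons mediate interactions of either sign between atomic clusters, and the resulting frustration supports spin glass (SG) order [1, 2], which has been observed experimentally [3]. The same photons leak from the cavity and respond with a delay. A theory of these experiments must therefore handle disorder, dissipation and retardation together.

Hosseinabadi, Chang and Marino met this challenge with a two-particle irreducible (2PI) effective action [4, 5]. Their Dyson equations follow SG formation at polynomial cost, for variable spin size and with active photons. The action is truncated at next-to-leading order in the inverse cluster size. No error bound is available, and the authors describe the results as semi-quantitative. Phase-space methods [6] are also approximate. Exact trajectories have been obtained for up to fifteen spins, after elimination of the photons [7].

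In this paper we remove the truncation in a region of parameters that we determine exactly. We construct stochastic equations for product states whose average is the state of the interacting spins. They hold for each disorder sample at finite size, and they give the whole distribution of spin configurations. The only errors come from a time step and a Fock cutoff, and we bound both.

The region is set by the number of modes and by $\kappa/\omega_c$. It does not depend on the coupling strength, the transverse field or the spin size. It excludes $\eta=1$, the value used in the numerics of Ref. [4], and we prove that no solution by product states can cover that case for all couplings. All results below are analytical.

## II. Outline of the paper

*The model* – Section III introduces the model and a number $s(W)$, which measures how far the matrix $W$ of photon-mediated couplings is from being diagonal.

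*The method* – Section IV explains the idea and relates it to earlier work. Section V gives the equations of motion and proves that they are exact when $s(W)\le\kappa/\sqrt{\omega_c^2+\kappa^2}$.

*Cost* – Section VI A shows that the spins then remain separable and can be sampled in polynomial time with controlled error.

*The threshold* – Section VI B shows that the cavity can entangle the clusters whenever the inequality fails. Section VI C evaluates the threshold for random couplings. Section VI D describes what the method computes outside its exact range.

## III. The Model

We consider the model of Ref. [4]. Each of $N$ clusters contains $N_s$ atoms and forms a spin of size $S=N_s/2$. The density matrix obeys

$$
\partial_t\rho=-i[H,\rho]+\kappa\sum_{\alpha=1}^M\big(2a_\alpha\rho a_\alpha^\dagger-\{a_\alpha^\dagger a_\alpha,\rho\}\big),\tag{1}
$$

$$
H=\Delta\sum_iS^z_i+\omega_c\sum_\alpha a^\dagger_\alpha a_\alpha+\sum_iS^x_i\phi_i,\qquad \phi_i=\sum_\alpha G_{\alpha i}(a_\alpha+a_\alpha^\dagger),\tag{2}
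$$

with $\omega_c,\kappa>0$. Initially the cavity is empty and the spins are in a pure product state. We write $\rho_s(t)$ for the reduced state of the spins.

Unless stated otherwise, $G$ is any real matrix with no vanishing column. By *random couplings* we mean $G_{\alpha i}=2g_{\alpha i}/\sqrt{(M+N)N_s}$, where the $g_{\alpha i}$ are independent centered Gaussians of variance $g^2$ and $M/N\to\eta$. We define

$$
W=G^TG,\qquad w=\|W\|,\qquad \gamma=\kappa+i\omega_c,\qquad \varrho=\kappa/|\gamma|.
$$

The *spread* of $W$ is

$$
s(W)=\min\{s\ge0:\ (1-s)W\le\Lambda'\le(1+s)W\ \text{for some real diagonal }\Lambda'\}.\tag{3}
$$

It lies in $[0,1]$ and is unchanged when $W$ is rescaled. If $w_{\min}$ is the smallest eigenvalue of $W$, choosing $\Lambda'$ proportional to the identity gives $s(W)\le(w-w_{\min})/(w+w_{\min})$. Our criterion is

$$
s(W)\le\varrho.\tag{4}
$$

Setting $\Lambda=\Lambda'/(1+\varrho)$, Eq. (4) says that there is a positive matrix $\Lambda=\mathrm{diag}(\lambda_i)$ with

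$$
0\le\Gamma\le\mu\Lambda,\qquad \Gamma\equiv W-\Lambda,\qquad \mu\equiv\frac{2\kappa}{|\gamma|-\kappa}.\tag{5}
$$

We will work with time steps of length $\delta$. Split the Liouvillian as $\mathcal L_0+\mathcal L_1$, where $\mathcal L_1=-i[\sum_iS_i^x\phi_i,\,\cdot\,]$ and $\mathcal L_0$ describes free spins and freely decaying photons. The discretized state is

$$
\rho^\delta(n\delta)=\big(e^{\delta\mathcal L_0}e^{\delta\mathcal L_1}\big)^n\rho(0).\tag{6}
$$

## IV. Measurement and Feedback

### A. Basic idea

The field $\phi_i$ that acts on cluster $i$ has vacuum covariance $W=\Lambda+\Gamma$. We assign the diagonal part $\Lambda$ to a private quantum mode $b_i$, and the remainder $\Gamma$ to a classical field $\zeta_i$:

$$
\phi_i\ \longrightarrow\ \sqrt{\lambda_i}\,(b_i+b_i^\dagger)+\zeta_i .
$$

The light leaking from each private mode is measured by homodyne detection [8], and the signals drive $\zeta$. This feedback transmits the retarded interaction, but it also transmits shot noise. The construction is exact if that noise does not exceed the fluctuations that the cavity field has anyway. Equation (5) is this condition.

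### B. Comparison with other approaches

The idea that a sufficiently noisy interaction can be reproduced by local measurement and feedback is due to earlier work. Hofmann [9] and Kafri, Taylor and Milburn [10] developed it for two parties with instantaneous interactions. Related criteria appear in Refs. [11, 12]. Diósi and Tilloy [13] observed that enough local noise makes many-body dynamics easy to simulate in this way.

Rigorous simulability thresholds were proved in Refs. [14, 15]. The closest result is that of González-García, Gorshkov, Cirac and Trivedi [15]. They show that bosonic lattices stay separable, and can be sampled efficiently, when local loss and gain both exceed twice the summed absolute couplings of a site. They also give a version for spins with local noise.

These results do not apply to Eq. (1). Here the atoms have no noise of their own, there is no gain, and the interaction has memory. Moreover, for random couplings the sum $\sum_j|W_{ij}|$ grows as $\sqrt N$. What we add is an exact treatment of the shared, retarded bath, and a many-party criterion that is both necessary and sufficient and survives the limit $N\to\infty$.

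Other exact methods have a different scope. Conditioned hierarchies [16] keep the retardation, but they work in the full Hilbert space of the atoms. Spin-boson reductions of infinite-range quantum spin glasses [17] address local observables at $N=\infty$.

## V. Product Trajectories for Disordered Cavity QED

### A. Equations of motion

Assume Eq. (5). Let $q=e^{-\gamma\delta}$, and define $r\in(-1,1)$, $f\ge0$ and $u\in\mathbb C$ by

$$
\frac{2r}{1+r^2}=\frac{\cos\omega_c\delta}{\cosh\kappa\delta},\qquad |u|^2=1-|q|^2,\qquad fu=q-r.\tag{7}
$$

Loss of a single mode during one step, followed by homodyne detection with outcome $y\in\mathbb R$, is described by the Kraus operator

$$
\mathcal K(y)=(2\pi)^{-1/4}\,q^{\,b^\dagger b}\exp\!\big(-\tfrac14y^2+uyb-\tfrac12u^2b^2\big).\tag{8}
$$

A trajectory consists of a vector $\zeta\in\mathbb R^N$ and, for each $i$, a pure state $\psi_i$ of spin $i$ and mode $b_i$. Initially the modes are empty, the spins are in the given product state, and $\zeta$ is a centered Gaussian with covariance $\Gamma$. One step has three parts.

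1. Evolve each site:
$$
\psi_i\to e^{-i\delta\Delta S_i^z}\,e^{-i\delta S^x_i[\zeta_i+\sqrt{\lambda_i}(b_i+b_i^\dagger)]}\,\psi_i.\tag{9}
$$
2. Draw each $y_i$ independently with density $\|\mathcal K(y_i)\psi_i\|^2$. Replace $\psi_i$ by the normalized vector $\mathcal K(y_i)\psi_i$.
3. Update the classical field:
$$
\zeta\to r\zeta+f\,\Gamma\Lambda^{-1/2}y+\xi,\tag{10}
$$
where $\xi$ is a fresh centered Gaussian with covariance
$$
\Xi=(1-r^2)\Gamma-f^2\,\Gamma\Lambda^{-1}\Gamma.\tag{11}
$$

For small $\delta$ we have $r\simeq1-|\gamma|\delta$. Each cluster is then a monitored single-mode Dicke model in a longitudinal field $\zeta_i$, which relaxes at the rate $|\gamma|$. In contrast to Dyson equations, there are no memory integrals.

### B. Positivity of the noise

The process is well defined if $\Xi\ge0$. Writing $r=\tanh\vartheta$, we have

$$
\frac{2|q-r|^2}{1-r^2}=(1+|q|^2)\cosh2\vartheta-2\,\mathrm{Re}\,q\,\sinh2\vartheta-(1-|q|^2).
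$$

Equation (7) sets $\tanh2\vartheta=2\,\mathrm{Re}\,q/(1+|q|^2)$. The first two terms then combine to $[(1-|q|^2)^2+4(\mathrm{Im}\,q)^2]^{1/2}$. Dividing by $2(1-|q|^2)$ gives

$$
\frac{f^2}{1-r^2}=\frac12\left(\sqrt{1+\frac{\sin^2\omega_c\delta}{\sinh^2\kappa\delta}}-1\right)\le\frac12\Big(\frac{|\gamma|}{\kappa}-1\Big)=\frac1\mu .\tag{12}
$$

By Eq. (5), $\|\Gamma^{1/2}\Lambda^{-1}\Gamma^{1/2}\|=\|\Lambda^{-1/2}\Gamma\Lambda^{-1/2}\|\le\mu$. Hence $\Gamma\Lambda^{-1}\Gamma\le\mu\Gamma$, and $\Xi\ge0$ for every $\delta$.

### C. Equivalence with the multi-mode cavity

Let $|x\rangle$ be the joint eigenstates of the $S_i^x$. For multi-mode coherent states, define the operator

$$
E(\alpha,\alpha')=|\alpha\rangle\langle\alpha'|\,/\,\langle\alpha'|\alpha\rangle ,
$$

which has unit trace. Let $\Psi=\bigotimes_i\psi_i$, and let $\mathbb E$ denote the average over trajectories.

We claim that after each operation there is a finite list of terms $(c,x,x',\beta,\beta')$, with $\beta,\beta'\in\mathbb C^N$, such that

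$$
\rho^\delta=\sum c\,|x\rangle\langle x'|\otimes E(G\beta,G\beta'),\tag{13}
$$

$$
\mathbb E\big[e^{ik\cdot\zeta}|\Psi\rangle\langle\Psi|\big]=\sum c\,|x\rangle\langle x'|\otimes E(\Lambda^{1/2}\beta,\Lambda^{1/2}\beta')\;e^{ik^T\Gamma m-\frac12k^T\Gamma k}\tag{14}
$$

for all $k\in\mathbb R^N$. Here $m=\beta+\bar\beta'$, and the list is the same in both equations. The claim holds initially with $\beta=\beta'=0$. We check that each operation preserves it.

*Interaction* – Put $d=x-x'$. In the cavity, $e^{\delta\mathcal L_1}$ displaces the coherent states:

$$
\beta\to\beta-i\delta x,\qquad\beta'\to\beta'-i\delta x',\qquad m\to m-i\delta d.\tag{15}
$$

It also multiplies $c$ by

$$
\exp\!\big(-i\delta\,d^TWm-\tfrac12\delta^2d^TWd\big),\tag{16}
$$

where $m$ is the value before the step. This follows from

$$
e^{-i\delta x\cdot\phi}e^{(G\beta)\cdot a^\dagger}|0\rangle=e^{-i\delta x^TW\beta-\frac12\delta^2x^TWx}\,e^{(G(\beta-i\delta x))\cdot a^\dagger}|0\rangle .
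$$

On a trajectory, the private modes produce the same shifts (15), and the factor (16) with $W$ replaced by $\Lambda$. The classical field contributes $e^{-i\delta d\cdot\zeta}$, which replaces $k$ by $k-\delta d$ in Eq. (14). The Gaussian becomes

$$
e^{-i\delta d^T\Gamma m-\frac12\delta^2d^T\Gamma d}\;e^{ik^T\Gamma(m-i\delta d)-\frac12k^T\Gamma k}.
$$

Since $\Lambda+\Gamma=W$, the two prefactors combine to Eq. (16), and $m$ is shifted as required.

*Spin rotation* – This acts only on $|x\rangle\langle x'|$, and in the same way in both equations.

*Photon decay* – In the cavity, free decay maps $E(\alpha,\alpha')$ to $E(q\alpha,q\alpha')$. Thus $\beta\to q\beta$ and $\beta'\to q\beta'$, with $c$ unchanged. For a private mode, Eq. (8) and $|u|^2=1-|q|^2$ give

$$
\mathcal K(y)E(\alpha,\alpha')\mathcal K^\dagger(y)=\frac{e^{-\frac12(y-u\alpha-\bar u\bar\alpha')^2}}{\sqrt{2\pi}}\,E(q\alpha,q\alpha').\tag{17}
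$$

This also shows that $\int\mathcal K^\dagger\mathcal K\,dy=1$.

In each term of Eq. (14), the vector $y$ therefore has a Gaussian characteristic function with unit covariance and complex mean $\Lambda^{1/2}(u\beta+\bar u\bar\beta')$. After the update (10), the mean and covariance of $\zeta$ in that term are

$$
r\Gamma(\beta+\bar\beta')+f\Gamma(u\beta+\bar u\bar\beta')=\Gamma(q\beta+\bar q\bar\beta'),
$$

$$
r^2\Gamma+f^2\Gamma\Lambda^{-1}\Gamma+\Xi=\Gamma .
$$

These are the values that Eq. (14) requires, which completes the induction.

Setting $k=0$ and tracing out the photons, we obtain the central identity

$$
\rho_s^\delta(n\delta)=\mathbb E\Big[\bigotimes_i\mathrm{Tr}_{b_i}|\psi_i\rangle\langle\psi_i|\Big].\tag{18}
$$

No expansion in $1/S$, $1/N$ or $g$ has been made.

### D. Evaluation of glass order parameters

Two independent trajectories with the same $W$ are two replicas. Measuring all $S_i^x$ in both gives the overlap $Q(t)$ studied in Ref. [4], as well as the full overlap distribution.

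The induction is unaffected if a measurement of a single spin is inserted between steps. This gives access to aging. At time $t'$, apply to spin $i$ a measurement whose outcomes $o=\pm1$ have Kraus operators $K_\pm=(S\pm S_i^x)/2S$, completed by a third outcome $o=0$. Since $K_+\rho K_+-K_-\rho K_-=\{S_i^x,\rho\}/2S$, we find for $t>t'$

$$
\langle\{S_i^x(t),S_i^x(t')\}\rangle=2S\;\mathbb E\big[o\,\langle S_i^x\rangle_{\psi_i(t)}\big].\tag{19}
$$

Finally, Eqs. (13) and (14) show that all normally ordered photon moments of $\rho^\delta$ follow from the substitution $a\to G\Lambda^{-1/2}b$.

## VI. Results

### A. Exact dynamics at polynomial cost

We count arithmetic operations, elementary functions, and draws from explicit one-dimensional densities. Let $R=S\sqrt w$.

**Result 1.** *Suppose $s(W)\le\varrho$. For all $S$ and $\Delta$:*

*(a) The state $\rho_s(t)$ is fully separable across the clusters at every time.*

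*(b) Given $\Lambda$ as in Eq. (5), a time $t>0$ and an accuracy $\epsilon\in(0,1)$, set*

$$
n=\Big\lceil\max\Big\{\kappa t,\ \frac{4Nt^2}{\epsilon}(|\Delta|+2|\gamma|)R\Big(1+\frac{2R}{\kappa}\Big)\Big\}\Big\rceil,\qquad
L=\Big\lceil\max\Big\{\frac{4e^2R^2}{\kappa^2},\ 2\ln\frac{8Nn}{\epsilon}\Big\}\Big\rceil.\tag{20}
$$

*Run $n$ steps with $\delta=t/n$, keeping $L$ Fock states per private mode. The output is a random product state whose mean is within $\epsilon$ of $\rho_s(t)$ in trace norm. A run costs $n\,[O(N^2)+N\,\mathrm{poly}(S,L)]$ operations, after $O(MN^2+N^3)$ operations of preprocessing.*

*Proof.* Let $\tau=\delta/(1-e^{-\kappa\delta})$, so that $\tau\le\delta+1/\kappa$. Appendix A shows that

$$
\|\rho^\delta(t)-\rho(t)\|_1\le2Nt\delta\,(|\Delta|+2|\gamma|)\,R(1+R\tau).\tag{21}
$$

By Eq. (18), $\rho_s^\delta(t)$ is separable. The set of separable spin states is closed, so letting $\delta\to0$ proves (a).

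For (b), the choice of $n$ gives $\tau\le2/\kappa$ and makes the bound (21) at most $\epsilon/2$. Appendix B defines the truncation. It shows that for $L\ge e^2R^2\tau^2$ the additional error is at most $4Nne^{-L/2}$, which is at most $\epsilon/2$.

Each local operation acts in dimension $(2S+1)L$ and has explicit matrix elements. The density of $y_i$ is a Gaussian times a polynomial of degree below $2L$. The update (10) costs $O(N^2)$ once $\Xi^{1/2}$ has been computed. ∎

For random couplings $R^2=O(g^2S)$ with high probability. At fixed $S$, $g$, $\Delta$, $\omega_c$ and $\kappa$, one sample then costs $\tilde O(N^3t^2/\epsilon)$ for $t\gtrsim1/\kappa$, where the tilde hides logarithms. The error bounds do not grow exponentially in time. They also hold with the inserted measurement of Eq. (19), which leaves the averaged photon moments unchanged.

Result 1 includes $S=1/2$, resonant photons, and couplings far above the mean-field threshold $g_c$ of Ref. [4]. In this region, any SG order that forms, and any dependence on spin size, arises without entanglement between clusters.

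### B. Entanglement below the threshold

**Result 2.** *Suppose $s(W)>\varrho$. For every $S$ and $\Delta$ there are a uniformly polarized initial state and a time $t$ with the following property. When $G$ is replaced by $\tilde gG$, the state $\rho_s(t)$ is not fully separable for any sufficiently small $\tilde g>0$.*

Since $s(W)$ is scale invariant, Eq. (4) is therefore necessary and sufficient for the spins to remain separable at all couplings and times.

*Proof.* We first construct a witness. Consider the pairs

$$
\big(\Lambda'-(1-\varrho)W,\ (1+\varrho)W-\Lambda'\big),\qquad\Lambda'\text{ real diagonal}.
$$

They form an affine space which, by assumption, misses the cone of pairs of positive semidefinite matrices. Its direction space $\{(\Lambda',-\Lambda')\}$ meets that cone only at the origin, so the two sets can be strictly separated.

The separating functional is a pair of real matrices $Y_\pm\ge0$. It vanishes on the direction space, so $Y_+$ and $Y_-$ have equal diagonals. It is negative on the affine space, so $(1-\varrho)\mathrm{Tr}\,Y_+W>(1+\varrho)\mathrm{Tr}\,Y_-W$. With $Y=Y_++Y_-$ and $Z=Y_+-Y_-$, these statements read

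$$
Z_{ii}=0,\qquad \mathrm{Tr}\,ZW>\varrho\,\mathrm{Tr}\,YW.\tag{22}
$$

For any single-cluster operators $B_i$, every fully separable state obeys

$$
\Big|\sum_{ij}Z_{ij}\langle B_iB_j\rangle\Big|\le\sum_{ij}Y_{ij}\langle B_i^\dagger B_j\rangle .\tag{23}
$$

This is a many-party form of an inequality of Hillery and Zubairy [18]. To prove it, take a product state and let $v_i=\langle B_i\rangle$. The left side is

$$
|v^TZv|\le|v^TY_+v|+|v^TY_-v|\le v^\dagger Yv .
$$

The right side is at least $v^\dagger Yv$, because $\langle B_i^\dagger B_i\rangle\ge|v_i|^2$. Convexity extends the inequality to mixtures.

Appendix C exhibits a polarized state and operators $B_i$ for which

$$
\begin{aligned}
\langle B_i^\dagger B_j\rangle&=\tfrac12\tilde g^2S\,\mathcal N(t)\,W_{ij}+O(\tilde g^4),\\
\langle B_iB_j\rangle&=-\tfrac12\tilde g^2S\,\mathcal B(t)\,W_{ij}+O(\tilde g^4)\qquad(i\ne j),
\end{aligned}\tag{24}
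$$

with $\mathcal N/|\mathcal B|\to\varrho$ as $t\to\infty$. By Eq. (22), we can fix $t$ such that $|\mathcal B|\,\mathrm{Tr}\,ZW>\mathcal N\,\mathrm{Tr}\,YW$. Then Eq. (23) is violated for small $\tilde g$. ∎

### C. Threshold for random couplings

**Result 3.** *For random couplings, as $N\to\infty$, the spread $s(W)$ converges in probability to $2\sqrt\eta/(\eta+1)$ if $\eta>1$, and to $1$ if $\eta\le1$. Define*

$$
\eta_c=\left(\frac{\omega_c+\sqrt{\omega_c^2+\kappa^2}}{\kappa}\right)^2 .\tag{25}
$$

*(a) If $\eta>\eta_c$, Result 1 applies with $\Lambda=w_{\min}\mathbb 1$, except with probability exponentially small in $N$.*

*(b) If $\eta<\eta_c$, Result 2 applies with probability tending to one.*

*(c) If $\eta<\eta_c$, $S=1/2$, $\Delta=0$ and the spins start along $-z$, there are $t$ and $g_0>0$, both independent of $N$, such that for each $g\in(0,g_0]$ the state $\rho_s(t)$ is entangled with probability tending to one.*

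The proofs are in Appendices D and E. Part (c) shows that the entanglement persists in the thermodynamic limit at fixed coupling.

The condition $\eta>\eta_c$ is equivalent to $\eta>1$ together with $\kappa/\omega_c>2\sqrt\eta/(\eta-1)$. Some values are:

| $\kappa/\omega_c$ | 2 | 1 | 0.5 | 0.1 |
|---|---|---|---|---|
| $\eta_c$ | 2.62 | 5.83 | 17.9 | 402 |

The last two columns are the resonant and fast-photon settings of the lossy cavity in Ref. [4]. For $\eta\le1$, no amount of loss makes the dynamics separable at all couplings.

### D. Outside the exact range

When Eq. (4) fails, a small change makes the trajectories solve a noisier model exactly. Take $\Lambda=w\mathbb 1$, $\Gamma=W-\Lambda$ and $\Sigma=w(1+1/\mu)\mathbb 1$. Start $\zeta$ with covariance $\Gamma+\Sigma$, and add $(1-r^2)\Sigma$ to $\Xi$. Both covariances are positive semidefinite by Eq. (12), since $-w\le\Gamma\le0$.

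The trajectories then reproduce Eq. (6) with an extra term $\sum_ih_iS_i^x$ in the interaction. Here $h$ is a stationary Gaussian field with covariance $\Sigma\,r^{|j-j'|}$ between steps $j$ and $j'$.

To see this, repeat the induction with one more vector $l$ in each term. Initially $l=0$. It changes as $l\to l-i\delta d$ in the interaction step and $l\to rl$ in the decay step. In each term, $h$ has mean $\Sigma l$ and covariance $\Sigma$, while $\zeta$ has mean $\Gamma m+\Sigma l$ and covariance $\Gamma+\Sigma$. Both descriptions acquire the same extra factor $\exp(-i\delta d^T\Sigma l-\frac12\delta^2d^T\Sigma d)$.

This version applies to all $\eta$, including $\eta=1$. For random couplings the added field has variance $O(g^2/S)$. We do not bound its effect on observables.

## VII. Conclusions

We have given an exact solution, at polynomial cost, of the driven-dissipative dynamics that Ref. [4] treated with a truncated effective action. It holds for $\eta>\eta_c$ at every coupling, spin size and time. The same threshold marks where the cavity first becomes able to entangle the clusters. In the solvable region, the trajectories provide a benchmark for 2PI and phase-space methods at sizes beyond exact diagonalization.

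Three questions remain open.

*Below the threshold* – Result 2 rules out product-state descriptions valid at all couplings. It does not show that simulation is hard, or that entanglement is present at every coupling. Far-detuned cavities with $\kappa\ll\omega_c$ lie in this regime unless $\eta\gtrsim4\omega_c^2/\kappa^2$.

*The infinite-time glass* – The trajectories give overlaps and aging correlations at any finite time. We have not determined whether SG order survives as $t\to\infty$.

*Non-degenerate modes* – Our derivation uses a common $\omega_c$ and $\kappa$, as in Ref. [4]. A spread of mode frequencies would require a criterion involving several coupling matrices.

## Appendix A: Error of the time step

Differentiating $e^{t_1\mathcal L_0}e^{t_1\mathcal L_1}$ gives, with $\mathcal L=\mathcal L_0+\mathcal L_1$,

$$
e^{\delta\mathcal L_0}e^{\delta\mathcal L_1}-e^{\delta\mathcal L}=\int_0^\delta\!dt_1\!\int_0^{t_1}\!dt_2\;e^{(\delta-t_1)\mathcal L}e^{t_2\mathcal L_0}[\mathcal L_0,\mathcal L_1]\,e^{(t_1-t_2)\mathcal L_0}e^{t_1\mathcal L_1}.
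$$

We telescope over the steps so that this operator always acts on a discretized state. Such states have the form (13), so all photon moments are finite. Channels contract the trace norm, and therefore

$$
\|\rho^\delta(t)-\rho(t)\|_1\le\tfrac12t\delta\,\sup_{\tilde\rho}\|[\mathcal L_0,\mathcal L_1]\tilde\rho\|_1.\tag{A1}
$$

The supremum is over the states $\tilde\rho=e^{(t_1-t_2)\mathcal L_0}e^{t_1\mathcal L_1}\rho^\delta(j\delta)$.

Let $\nu^2=\sum_\alpha\langle a_\alpha^\dagger a_\alpha\rangle$. The interaction acts as $a\to a-it_1GS^x$, so it increases $\nu$ by at most $\delta R\sqrt N$. A full decay step multiplies $\nu$ by $e^{-\kappa\delta}$. Summing the geometric series gives $\nu\le R\tau\sqrt N$ in every $\tilde\rho$.

Put $A_i=\sum_\alpha G_{\alpha i}a_\alpha$ and $\nu_i^2=\langle A_iA_i^\dagger\rangle$. Then $\sum_i\nu_i^2\le w(\nu^2+N)$, so

$$
\sum_i\nu_i\le N\sqrt w\,(1+R\tau).\tag{A2}
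$$

By the Cauchy–Schwarz inequality, multiplying $\tilde\rho$ on either side by $A_i$ or $A_i^\dagger$ gives an operator of trace norm at most $\nu_i$. A direct calculation gives

$$
\mathcal L_0(S_i^x\phi_i\tilde\rho)-S_i^x\phi_i\mathcal L_0\tilde\rho=\Delta S_i^y\phi_i\tilde\rho+S_i^x\big(\gamma A_i\tilde\rho-\gamma A_i^\dagger\tilde\rho+2\kappa\tilde\rho A_i^\dagger\big).
$$

Its trace norm is at most $2S\nu_i(|\Delta|+2|\gamma|)$. The commutator in Eq. (A1) is $-i$ times the sum of these terms, plus the Hermitian conjugate. Combining this with Eq. (A2) yields Eq. (21).

## Appendix B: Fock cutoff

Fix a site, and let $F_k=\mathbb E\|b_i^k\psi_i\|^2$ for the untruncated process. For any value of $\zeta$, Eq. (9) shifts $b_i$ by $-i\delta\sqrt{\lambda_i}S_i^x$. This operator commutes with $b_i$ and has norm at most $\delta R$.

Suppose $F_k\le c^{2k}$ for all $k$. The binomial theorem and Minkowski's inequality give $F_k\le(c+\delta R)^{2k}$ after this step. The measurement, averaged over its outcome, multiplies $F_k$ by $e^{-2k\kappa\delta}$. Starting from $c=0$, we obtain $F_k\le(R\tau)^{2k}$ throughout.

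The probability of finding at least $L$ photons in a private mode is therefore at most

$$
\frac{F_L}{L!}\le\Big(\frac{eR^2\tau^2}{L}\Big)^L\le e^{-L}\qquad\text{for }L\ge e^2R^2\tau^2 .
$$

In the truncated process, after each application of Eq. (9) we measure the projector $P$ onto fewer than $L$ photons. If the test fails, we stop and output a fixed product state. Since $\mathcal K(y)$ never adds photons, only the $L\times L$ blocks of the photon operators are needed.

The gentle measurement lemma [19] states that $\|\rho-P\rho P\|_1\le2\sqrt{1-\mathrm{Tr}\,P\rho}$. We telescope over the $Nn$ projections, applying each to the untruncated joint state of $\zeta$ and the sites. The later maps contract the trace norm, so the error is at most $2Nne^{-L/2}$. The same quantity bounds the probability of stopping. The total error is thus at most $4Nne^{-L/2}$.

## Appendix C: Correlations at weak coupling

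Start all spins in the coherent state $|0\rangle$ along $(\sin\theta_0,0,\cos\theta_0)$. We use the interaction picture of $\Delta\sum_iS_i^z$, which does not affect separability. Define

$$
B=(S^x\cos\theta_0-S^z\sin\theta_0+iS^y)/\sqrt{2S}.
$$

Then $B|0\rangle=0$, and $|1\rangle=B^\dagger|0\rangle$ is normalized. Since $S^x(t)=S^x\cos\Delta t-S^y\sin\Delta t$,

$$
S^x(t)|0\rangle=S\sin\theta_0\cos\Delta t\,|0\rangle+\sqrt{S/2}\,\chi(t)|1\rangle,\qquad\chi(t)=p_+e^{-i\Delta t}-p_-e^{i\Delta t},
$$

where $p_+=\cos^2(\theta_0/2)$ and $p_-=\sin^2(\theta_0/2)$.

The free field is Gaussian, with $\langle\phi_i(t)\phi_j(0)\rangle=\tilde g^2W_{ij}D(t)$ and $D(t)=e^{-i\omega_ct-\kappa|t|}$. The spin operators and $D$ are bounded, so the Dyson series converges at fixed $N$ and $t$. It contains only even powers of $\tilde g$. Its second-order term is

$$
\tilde g^2\sum_{kl}W_{kl}\Big[\iint D(t_2-t_1)\,S_k^x(t_1)\rho_s(0)S_l^x(t_2)-\iint_{t_1>t_2}\!\big(D(t_1-t_2)\,S_k^x(t_1)S^x_l(t_2)\rho_s(0)+\mathrm{h.c.}\big)\Big],
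$$

with times in $[0,t]$. Only the first integral contributes to $\langle B_i^\dagger B_j\rangle$. Only the explicitly written part of the second contributes to $\langle B_iB_j\rangle$ for $i\ne j$. This gives Eq. (24), with

$$
\mathcal N=\iint D(t_2-t_1)\chi(t_1)\bar\chi(t_2),\qquad\mathcal B=2\iint_{t_1>t_2}D(t_1-t_2)\chi(t_1)\chi(t_2).
$$

For $\Delta\ne0$, the oscillating terms stay bounded as $t\to\infty$, and

$$
\frac{\mathcal N}{t}\to2\kappa\Big(\frac{p_+^2}{|\gamma-i\Delta|^2}+\frac{p_-^2}{|\gamma+i\Delta|^2}\Big),\qquad\frac{|\mathcal B|}{t}\to\frac{4p_+p_-|\gamma|}{|\gamma-i\Delta|\,|\gamma+i\Delta|}.
$$

Choose $\tan^2(\theta_0/2)=|\gamma+i\Delta|/|\gamma-i\Delta|$. The two terms in $\mathcal N/t$ are then equal, and $\mathcal N/|\mathcal B|\to\kappa/|\gamma|$.

For $\Delta=0$, choose $\theta_0=\pi$. Then $\mathcal B=2I$ and $\mathcal N=2\,\mathrm{Re}\,I$, where

$$
I(t)=\frac t\gamma-\frac{1-e^{-\gamma t}}{\gamma^2}.\tag{C1}
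$$

The ratio again tends to $\kappa/|\gamma|$.

## Appendix D: Spread of a random coupling matrix

Rescale $G$ to have entries of variance $1/N$.

*Upper bound* – For $M>N$ and $z>0$, all singular values of $G$ lie within $1+z$ of $\sqrt{M/N}$, except with probability at most $2e^{-Nz^2/2}$ [20]. The upper estimate holds for all $M$. For $\eta>1$, this gives

$$
s(W)\le\frac{w-w_{\min}}{w+w_{\min}}\le\frac{2\sqrt\eta}{\eta+1}+O(z)+o(1).
$$

For $\eta>1$, the inequality $2\sqrt\eta/(\eta+1)<\varrho$ is equivalent to $\eta>\eta_c$. In that case a small fixed $z$ gives $w\le(1+\mu)w_{\min}$. This is Eq. (5) with $\Lambda=w_{\min}\mathbb 1$, which proves Result 3(a).

*Lower bound* – Let $P_+$ and $P_-$ project onto the $k=\lfloor p_0N\rfloor$ highest and lowest eigenvectors of $W$, with $0<p_0<1/2$. By rotational invariance, the eigenbasis can be taken to be Haar distributed. Each $(P_\pm)_{ii}$ then has the law $\mathrm{Beta}(k/2,(N-k)/2)$, with variance at most $1/(2N)$. Hence $\sum_i|(P_+)_{ii}-(P_-)_{ii}|$ has mean $O(\sqrt N)$.

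Add nonnegative diagonal matrices to $P_\pm$, as small as possible, so that the resulting matrices $Y_\pm$ have equal diagonals. This changes $\mathrm{Tr}\,P_\pm W$ by $o(N)$ in probability.

By the Marchenko–Pastur law [21], the limiting spectrum of $W$ has upper edge $w_+=(\sqrt\eta+1)^2$. Its lowest point is $w_-=(\sqrt\eta-1)^2$ for $\eta>1$, and $w_-=0$ otherwise. Taking $N\to\infty$ and then $p_0\to0$, we find

$$
\frac{\mathrm{Tr}\,ZW}{\mathrm{Tr}\,YW}\to\frac{w_+-w_-}{w_++w_-}.\tag{D1}
$$

For any admissible $s$ and $\Lambda'$ in Eq. (3),

$$
(1-s)\mathrm{Tr}\,Y_+W\le\mathrm{Tr}\,Y_+\Lambda'=\mathrm{Tr}\,Y_-\Lambda'\le(1+s)\mathrm{Tr}\,Y_-W.
$$

Thus $s(W)\ge\mathrm{Tr}\,ZW/\mathrm{Tr}\,YW$. This proves the stated limit of $s(W)$ and Result 3(b).

For $\eta<\eta_c$, we can fix $p_0$ and constants $\varrho'>\varrho$ and $c_0>0$ such that, with probability tending to one,

$$
\mathrm{Tr}\,ZW-\varrho'\,\mathrm{Tr}\,YW\ge c_0Nw,\qquad\|Y\|_F,\ \|Z\|_F=O(\sqrt N).\tag{D2}
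$$

Here $\|\cdot\|_F$ is the Frobenius norm. These relations do not depend on the scale of $W$.

## Appendix E: Entanglement at fixed coupling

Let $S=1/2$ and $\Delta=0$. Using Eq. (C1), define real matrices $U$ and $V$ by $U+iV=I(t)W$. The $S_i^x$ are conserved, and Eqs. (15) and (16) with $\delta\to0$ give

$$
\langle x|\rho_s(t)|x'\rangle=\langle x|\rho_s(0)|x'\rangle\,e^{-d^TUd-id^TV(x+x')}.
$$

This is an Ising evolution generated by $\frac12\sum_{i<j}V_{ij}\sigma_i^x\sigma_j^x$, combined with Gaussian random rotations about $x$ of covariance $2U$. Correlators of such dynamics have product formulas [22]. For spins initially along $-z$ and $i\ne j$, we have $\langle\sigma_i^x\sigma_j^x\rangle=0$ and

$$
\begin{aligned}
\langle\sigma_i^z\rangle&=-e^{-U_{ii}}\prod_{k\ne i}\cos V_{ik},\\
\langle\sigma_i^y\sigma_j^x\rangle&=e^{-U_{ii}}\sin V_{ij}\prod_{k\ne i,j}\cos V_{ik},\\
\langle\sigma_i^y\sigma_j^y\rangle&=\tfrac12e^{-U_{ii}-U_{jj}}\Big[e^{2U_{ij}}\prod_{k\ne i,j}\cos(V_{ik}-V_{jk})-e^{-2U_{ij}}\prod_{k\ne i,j}\cos(V_{ik}+V_{jk})\Big].
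\end{aligned}
$$

Let $J=|I|w\le1/4$. All constants below are independent of $N$. The rows of $U$ and $V$ have Euclidean norm at most $J$, so

$$
\begin{aligned}
1+\langle\sigma_i^z\rangle&=U_{ii}+O(J^2),\\
\langle\sigma_i^y\sigma_j^x\rangle&=V_{ij}\,[1+O(J)],\\
\langle\sigma_i^y\sigma_j^y\rangle&=[1+O(J)]\sinh(2U_{ij}+T_{ij}),
\end{aligned}
$$

where $T_{ij}=\sum_{k\ne i,j}\mathrm{artanh}(\tan V_{ik}\tan V_{jk})=O(J^2)$.

Let $V'$ be $V$ with its diagonal removed. Then

$$
T_{ij}=(V'^2)_{ij}+O\Big(\sum_k|V_{ik}|^3|V_{jk}|+\sum_k|V_{ik}||V_{jk}|^3\Big).
$$

We have $\|V'^2\|_F\le2J^2\sqrt N$. The symmetric matrix with entries $|V_{ik}|^3$ has row sums at most $J^3$, and hence operator norm at most $J^3$. It follows that $\|T\|_F=O(J^2\sqrt N)$.

Now take $B_i=(\sigma_i^x-i\sigma_i^y)/2$. The preceding estimates give

$$
\mathrm{Re}\,\langle B_i^\dagger B_j\rangle=\tfrac12\,\mathrm{Re}\,I\;W_{ij},\qquad\langle B_iB_j\rangle=-\tfrac12IW_{ij}\quad(i\ne j),
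$$

up to error matrices of Frobenius norm $O(J^2\sqrt N)$.

Fix $t$ such that $\mathrm{Re}\,I/|I|\le\varrho'$. By Eq. (D2), the left side of Eq. (23) exceeds the right side by at least

$$
N\big[\tfrac12c_0J-O(J^2)\big].
$$

Since $w=O(g^2)$ with probability tending to one, this is positive for all $0<g\le g_0$, with $g_0$ independent of $N$. This proves Result 3(c).

## References

[1] P. Strack and S. Sachdev, Phys. Rev. Lett. **107**, 277202 (2011).

[2] M. Buchhold, P. Strack, S. Sachdev, and S. Diehl, arXiv:1304.5196.

[3] R. M. Kroeze *et al.*, *Replica symmetry breaking in a quantum-optical vector spin glass*, arXiv:2311.04216.

[4] H. Hosseinabadi, D. E. Chang, and J. Marino, Phys. Rev. Research **6**, 043314 (2024), arXiv:2312.11624.

[5] H. Hosseinabadi, D. E. Chang, and J. Marino, Phys. Rev. Research **6**, 043313 (2024), arXiv:2311.05682.

[6] J. Schachenmayer, A. Pikovski, and A. M. Rey, Phys. Rev. X **5**, 011022 (2015).

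[7] B. P. Marsh, R. M. Kroeze, S. Ganguli, S. Gopalakrishnan, J. Keeling, and B. L. Lev, arXiv:2307.10176.

[8] H. M. Wiseman and G. J. Milburn, *Quantum Measurement and Control* (Cambridge University Press, 2010).

[9] H. F. Hofmann, arXiv:quant-ph/0506002.

[10] D. Kafri and J. M. Taylor, arXiv:1311.4558; D. Kafri, J. M. Taylor, and G. J. Milburn, New J. Phys. **16**, 065020 (2014).

[11] A. Seif, Y.-X. Wang, and A. A. Clerk, arXiv:2109.06155.

[12] A. Li, D. Miki, and Y. Chen, arXiv:2605.26215.

[13] L. Diósi and A. Tilloy, arXiv:1710.04565.

[14] R. Trivedi and J. I. Cirac, arXiv:2110.10638.

[15] G. González-García, A. V. Gorshkov, J. I. Cirac, and R. Trivedi, arXiv:2502.05658.

[16] V. Link, K. Müller, R. G. Lena, K. Luoma, F. Damanet, W. T. Strunz, and A. J. Daley, arXiv:2112.09499.

[17] S. Boulebnane *et al.*, arXiv:2505.07929 and arXiv:2609.40309.

[18] M. Hillery and M. S. Zubairy, Phys. Rev. Lett. **96**, 050503 (2006).

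[19] M. M. Wilde, *Quantum Information Theory*, 2nd ed. (Cambridge University Press, 2017), Sec. 9.4.

[20] K. R. Davidson and S. J. Szarek, in *Handbook of the Geometry of Banach Spaces*, Vol. I (North-Holland, 2001), Theorem II.13.

[21] V. A. Marchenko and L. A. Pastur, Math. USSR-Sb. **1**, 457 (1967).

[22] M. Foss-Feig, K. R. A. Hazzard, J. J. Bollinger, A. M. Rey, and C. W. Clark, arXiv:1306.0172.
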